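\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem*{assp}{Assumption 4$'$}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\Sh}{\bm{\Sigma}^{1/2}}
\newcommand{\A}{\bm{A}}
\newcommand{\D}{\bm{D}}
\newcommand{\G}{\bm{G}}
\newcommand{\bH}{\bm{H}}
\newcommand{\K}{\bm{K}}
\newcommand{\M}{\bm{M}_n}
\newcommand{\R}{\bm{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathbb{P}^{\mathrm{Gau}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Universality for the Universal Bootstrap:\\ A Proof on the Real Axis}
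\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal bootstrap of Zhang, Jiang and Yao calibrates operator-norm covariance statistics by simulating Gaussian data. It rests on a universality theorem for the extreme eigenvalues of a sample covariance matrix plus a deterministic matrix, in dimension $p\asymp n^\gamma$ with $\gamma\ge1$, which they derive from an anisotropic local law. We give a short, self-contained proof that uses only real resolvents. The samples are revealed one at a time while the traces of the first three powers of a resolvent are followed as martingales with drift. This locates the extreme eigenvalue at the scale $n^{-2/3}$ and supplies the estimates for a Lindeberg exchange of whole samples. One argument covers all $\gamma$ and both edges, needs no commutativity, and improves the error from $n^{-1/6+C\epsilon}$ to $n^{-1/3+C\epsilon}$. Bootstrap consistency follows with any exponent below $1/15$, under a uniform form of the admissibility condition.
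\end{abstract}

\section{Introduction}

Many tests for a large covariance matrix are built on extreme eigenvalues. Let $\bm X_1,\dots,\bm X_n\in\mathbb R^p$ be independent and centered with covariance $\Sg$, and put $\hat\Sg=\sum_i\bm X_i\bm X_i^T/n$. To calibrate
\[
T=\|\hat\Sg-\Sg_0\|_{\mathrm{op}},
\]
\citet{ZJY} recompute it from samples drawn from $\mathcal N(\bm 0,\Sg)$, and call this the universal bootstrap. Their central result, Theorem 3.1, says that at the scale of their fluctuations the extreme eigenvalues of
\[
\M=\hat\Sg+\R
\]
behave as they do for Gaussian data. Here $\R$ is deterministic and symmetric, and $p/n$ may diverge polynomially. Their Theorem 3.2 deduces consistency of the bootstrap.

For $\R=\bm0$ and $p\asymp n$, edge universality is due to \citet{PY}, \citet{BPZ}, \citet{LS} and \citet{KY}, among others, and \citet{SX} obtained a rate close to $n^{-1/3}$. These proofs start from a local law, which approximates the resolvent throughout a complex domain. \citet{ZJY} likewise prove a weighted anisotropic local law for $\M$. More recently, \citet{FMPW} and \citet{MM} gave new proofs of local laws that allow dependent coordinates, and \citet{CL} and \citet{HHB} obtained edge universality in new models by combining a local law, results for Gaussian divisible matrices and a Green function comparison. These four papers concern $p\asymp n$. The present article shows that the universality theorem for $\M$ needs much less.

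\subsection{A barrier approach: staying outside the spectrum}

To study the largest eigenvalue, it is enough to know the resolvent $\K$ at real points just above it. There $\K$ is positive semidefinite, so $\|\K\|\le(\tr\K^3)^{1/3}$. We start from the deterministic equivalent of $\K$ and insert the samples one by one. To leading order, the three traces $\tr\K$, $\tr\K^2$ and $\tr\K^3$ obey a closed system of equations. The error terms involve higher powers of $\K$, which $\tr\K^3$ controls. This crude control remains sufficient down to distance $n^{-2/3+\epsilon}$ from the edge.

Several ingredients are borrowed. Following a real resolvent through rank-one updates is the barrier method of \citet{BSS}. It was applied to random samples by \citet{SV}, and \citet{CT} used it to prove convergence to the Mar\v cenko--Pastur edges. Our interpolation is essentially the martingale that \citet{CM} built for ridge regression. It is a discrete counterpart of the characteristics used at complex points by \citet{vSW} and \citet{AH}. Exchanging whole samples at the edge is due to \citet{PY}. High resolvent powers serve as test functions in \citet{CDBBT} and \citet{BvH}, and a smooth maximum is paired with anti-concentration in \citet{CCK}. The step that we have not found elsewhere is closing the flow with three real traces at the scale of the edge fluctuations.

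\subsection{Our contributions}

First, we prove Theorem 3.1 of \citet{ZJY} in full, including singular $\Sg$, non-identically distributed entries, every $\gamma\ge1$, and the smallest eigenvalue when $\gamma=1$. The only probabilistic results quoted are a moment bound for quadratic forms and Azuma's inequality. The proof has no complex spectral parameter, stability analysis, high-moment fluctuation averaging or Dyson Brownian motion.

Second, the conclusion is stronger. The error is $n^{-1/3+25\epsilon}$, and $\Sg$ and $\R$ need not commute.

Third, the same expansion yields anti-concentration, and hence bootstrap consistency with an explicit rate. For this application we take the admissibility condition of \citet{ZJY} to hold uniformly in $n$; Section \ref{sec:boot} gives the details and shows that some such convention is necessary. We do not treat their extension to several singular values or their applications.

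\subsection{Notations and paper organization}

Vectors and matrices are bold, and a scalar added to a matrix means that multiple of the identity. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, the semidefinite order is $\preceq$, and $\lambda_1$ is the largest eigenvalue. We put $\phi=p/n$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the constants in the assumptions and on $\epsilon$, and $n$ is large. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-D})$ for every fixed $D$.

Section \ref{sec:bar} defines barriers and the interpolation. Section \ref{sec:thm} states the results. All proofs are in the supplementary material that follows.

\section{Barriers and the sample-by-sample flow}\label{sec:bar}

Fix a sign $s=\pm$ and put $\bH=s\M$, so that $\lambda_1(\bH)$ is $\lambda_1(\M)$ or $-\lambda_p(\M)$. Assume $\Sg\ne\bm0$. For $c>0$ and real $E$ with $E-s(\R+c\Sg)\succ0$, set
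\[
\G_0=\{E-s(\R+c\Sg)\}^{-1},\qquad \K_0=c\,\Sh\G_0\Sh,\qquad m_j=\tr\K_0^j/n .
\]

\begin{defn}[Barrier]
Such a pair $(E,c)$ is a barrier if $c=1+sm_1$, or equivalently
\begin{equation}\label{mp}
1/c+s\tr(\Sg\G_0)/n=1 .
\end{equation}
\end{defn}

With $E=s\phi^{1/2}z$ and $c=-z\tilde m(z)$, this is the deformed Mar\v cenko--Pastur equation of \citet{ZJY}. For large $E$, the implicit function theorem gives a smooth branch of barriers $(E,c(E))$ with $c\to1$ and $m_2\to0$ as $E\to\infty$. Let $(e_s,\infty)$ be the largest interval to which it extends as a smooth branch of barriers. Differentiating \eqref{mp} gives
\begin{equation}\label{dc}
(1-m_2)\,\frac{dc}{dE}=-sc^2\tr(\Sg\G_0^2)/n .
\end{equation}
Hence $m_2<1$ on the branch, and $-sc$ increases with $E$. By Cauchy--Schwarz, $c\le1+m_1\le1+\sqrt\phi$. So $e_s$ is finite and $c$ has a limit $c_*$ as $E\downarrow e_s$.

The edges are $E_\pm=\pm\phi^{-1/2}e_\pm$. This is the standard description of the ends of the deterministic spectrum \citep[cf.][]{SC}. \citet{ZJY} describe $E_\pm$ as the deterministic limits of the extreme eigenvalues and leave the formal definition to a supplement, which we have not seen. Lemma \ref{window} confirms that description for the edges we study.

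\begin{defn}[Regular edge]
The edge $s$ is regular if $(e_s,c_*)$ is a barrier at which $\|\K_0\|\le C_0$ for a constant $C_0\ge1$.
\end{defn}

At a regular edge $m_2=1$, since otherwise the branch could be continued.

To pass from a barrier to the random resolvent, write $\bm X_i=\Sh\bm Z_i$ and $\bx_i=\bm Z_i/\sqrt n$. Starting from $y_0=1$, define
\begin{equation}\label{flow}
\begin{gathered}
\D_k=E-s\R-s\Sh\Big(cy_k+\sum_{i\le k}\bx_i\bx_i^T\Big)\Sh,\qquad \K_k=c\,\Sh\D_k^{-1}\Sh,\\
a_k=\frac1{c-s\tr\K_k/n},\qquad y_{k+1}=y_k-\frac{a_k}n .
\end{gathered}
\end{equation}
The term $cy_k$ stands in for the samples not yet revealed. With $t_j=\tr\K_k^j/n$, we shall prove that
\[
t_1\approx m_1,\qquad \frac1{t_2}\approx\frac1{m_2}-\frac kn,\qquad \frac{t_3}{t_2^3}\approx\frac{m_3}{m_2^3}+\frac{sk}n .
\]
The first relation gives $a_k\approx1$, so that $\D_n\approx E-\bH$. The other two bound $\tr\K_k^3$, so that no eigenvalue crosses the barrier.

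\section{Theoretical guarantees}\label{sec:thm}

\subsection{Universality properties}

Throughout, $p\asymp n^\gamma$ for a fixed $\gamma\ge1$. The following four assumptions are those of \citet{ZJY}, in our notation.

\begin{ass}\label{a1}
The entries $Z_{ij}$ of $\bm Z_1,\dots,\bm Z_n$ are independent with mean $0$ and variance $1$, and $\EE|Z_{ij}|^k\le C_k$ for every $k$.
\end{ass}

\begin{ass}\label{a2}
We have $\|\Sg\|+\|\R\|\lesssim1$, and a fixed positive fraction of the eigenvalues of $\Sg$ exceed a positive constant. In particular $\tr\Sg\gtrsim p$.
\end{ass}

\begin{ass}\label{a3}
There is a common eigenbasis of $\Sg$ and $\R$, with eigenvalues $d_i$ and $r_i$.
\end{ass}

\begin{ass}\label{a4}
If $\gamma=1$, then for some constant $\tau>0$ and for $s=\pm$,
\begin{equation}\label{reg}
se_s\ne r_i,\qquad \Big|1-\frac{c_*d_i}{se_s-r_i}\Big|\ge\tau,\qquad i=1,\dots,p .
\end{equation}
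\end{ass}

The expression inside the modulus is their $1+\phi^{-1/2}\tilde m(E_\pm)\lambda_i(\Sg(E_\pm))$. The condition $se_s\ne r_i$ says that their matrix $\Sg(z)=z\Sg(z-\phi^{-1/2}\R)^{-1}$ is defined at $E_\pm$. We write $\PG$ for the law under which the $Z_{ij}$ are standard Gaussian.

\begin{theorem}[Universality of the extreme eigenvalues]\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold, let the edge $s$ be regular, and put $U=n^{2/3}\phi^{-1/2}\{\lambda_1(s\M)-e_s\}$. For $0<\epsilon\le1/100$, large $n$ and all $t\in\mathbb R$,
\[
\PP(U\le t-n^{-\epsilon})-n^{-\frac13+25\epsilon}\le\PG(U\le t)\le\PP(U\le t+n^{-\epsilon})+n^{-\frac13+25\epsilon}.
\]
Under Assumptions \ref{a2}--\ref{a4}, the upper edge is regular, and so is the lower edge when $\gamma=1$.
\end{theorem}

For $s=+$ we have $U=n^{2/3}\{\lambda_1(\phi^{-1/2}\M)-E_+\}$, and for $s=-$ we have $U=-n^{2/3}\{\lambda_p(\phi^{-1/2}\M)-E_-\}$. Thus Theorem \ref{main} contains Theorem 3.1 of \citet{ZJY}.

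\subsection{Consistency of universal bootstrap}\label{sec:boot}

Now let $\R=-\Sg_0$ with $\Sg_0\succeq0$, so that $T=\max_s\lambda_1(s\M)$. Only an edge that can attain this maximum needs to be regular.

\begin{assp}
If $\gamma=1$, there is a constant $\tau>0$ such that every sign $s$ with $e_s>e_{-s}-\tau$ satisfies \eqref{reg}. If $s=-$ is such a sign, then also $\|\G_0\|\le1/\tau$ at $(e_-,c_*)$.
\end{assp}

Call $(\Sg,\Sg_0)$ admissible if Assumptions \ref{a2}, \ref{a3} and 4$'$ hold. Let $\hat q(\alpha)$ be the empirical upper $\alpha$-quantile of $B$ independent draws of $T$ under $\PG$.

\begin{theorem}[Bootstrap consistency]\label{boot}
Let Assumption \ref{a1} hold, let $(\Sg,\Sg_0)$ be admissible, and fix $\delta<1/15$. Then
\[
\rho_n:=\sup_t|\PP(T\le t)-\PG(T\le t)|\le C_\delta n^{-\delta}.
\]
Moreover, for $x>0$, with probability at least $1-2e^{-2x^2}$ over the draws,
\[
\sup_{0\le\alpha\le1}\big|\PP\{T\ge\hat q(\alpha)\mid\text{draws}\}-\alpha\big|\le C_\delta n^{-\delta}+xB^{-1/2}.
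\]
\end{theorem}

\begin{remark}
For $\gamma=1$, our Assumption 4$'$ makes two features of the original one uniform in $n$. A strict inequality between $|E_+|$ and $|E_-|$ is taken to hold with a fixed margin. At a lower edge that matters for $T$, we also ask that $\G_0$ be bounded. This follows from \eqref{reg} when the inverse in the definition of $\Sg(E_-)$ is bounded. It excludes a dominant lower edge that is nearly hard, for which we prove Theorem \ref{main} but claim no bound on $\rho_n$.

Without some such condition the quantile statement is false. Take Gaussian data with $\Sg=\mathrm{diag}(\bm I_{n/4},0)$ and $\Sg_0=\mathrm{diag}(10\bm I_{n/4},\,39/4-1/n)$. The lower edge dominates, with $e_-=39/4$ and $c_*=1/2$, and \eqref{reg} holds with $\tau=1$. But $T=39/4-1/n$ whenever the spectrum of the first block of $\hat\Sg$ lies in $[1/4+1/n,\,19]$. The smallest eigenvalue of that block has Tracy--Widom fluctuations of order $n^{-2/3}$ about $1/4$ \citep{FS}. So $T$ has an atom whose mass does not tend to zero, and no threshold attains the levels inside the jump.
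\end{remark}

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

For a sample $\bx=\bx_i$ and a symmetric matrix $\A$ independent of it, put
\[
Q(\A)=\bx^T\A\bx-\tr\A/n .
\]
Under Assumption \ref{a1}, conditionally on $\A$, we have $\EE|Q(\A)|^k\le C_k'(\|\A\|_F/n)^k$ for every $k$ \citep[Lemma B.26]{BS}. By Markov's inequality there is therefore a sequence $L$, with $\log n\le L=n^{o(1)}$, such that w.o.p.
\begin{equation}\label{typ}
|Q(\A)|\le L\|\A\|_F/n .
\end{equation}
We call the sample \emph{typical} if \eqref{typ} holds for the polynomially many matrices in use. By Cauchy--Schwarz, discarding atypical samples changes the mean of a bounded product of forms $Q(\A)$ by $O(n^{-D})\prod(\|\A\|_F/n)$, which is always negligible. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le L^CY$ for a constant $C$. Fix $0<\epsilon\le1/100$.

We use two identities. Let $\D\succ0$ and $\K=c\Sh\D^{-1}\Sh$. If $|x|\|\K\|<1$, then replacing $\D$ by $\D+cx\Sg$ preserves positivity and sends
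\begin{equation}\label{shift}
\K\mapsto\K(1+x\K)^{-1}.
\end{equation}
If $\theta=1/(c-s\bx^T\K\bx)>0$, then replacing $\D$ by $\D-s\Sh\bx\bx^T\Sh$ preserves positivity and sends
\begin{equation}\label{sm}
\D^{-1}\mapsto\D^{-1}+sc\theta\,\D^{-1}\Sh\bx\bx^T\Sh\D^{-1},\qquad \K\mapsto\K+s\theta\,\K\bx\bx^T\K .
\end{equation}

\section{Analysis of the flow}

The parameter $\mu$ below is of order one except at a nearly hard lower edge. On a first reading, take $\mu\asymp1$ and $h=n^{-1/3+\epsilon}$.

\begin{prop}\label{hold}
Let $(E,c)$ be a barrier and $h=1/m_2-1$. Suppose that $\mu>0$ satisfies
\[
m_3/m_2^3+s\le\mu\lesssim1,\qquad n^\epsilon(\mu^2/n)^{1/3}\lesssim h\lesssim\mu^3 .
\]
Then w.o.p.\ $\lambda_1(\bH)<E$, and $\K=c\Sh(E-\bH)^{-1}\Sh$ satisfies
\[
\frac{\tr\K}n=m_1+o\Big(\frac h\mu\Big),\qquad \frac{\tr\K^2}n=\frac{1+o(1)}h,\qquad \K_{ii}\le2(\K_0)_{ii}\ \text{ for all }i .
\]
The same holds if one or two summands are deleted from $\hat\Sg$.
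\end{prop}

\begin{proof}
\emph{Step 1: scales.} At time $k\le n$ of the flow \eqref{flow}, put
\[
\ell=h+1-\frac kn,\quad \nu=\mu+\ell,\quad \sigma=\frac1{\sqrt{n\ell}},\quad \Lambda=\frac{(n\nu)^{1/3}}\ell,\quad \omega=\frac\Lambda{n\sigma}=\Big(\frac{\nu^2}{n\ell^3}\Big)^{1/6}.
\]
We add the subscript $k$ when needed. Both $\sigma$ and $\omega$ increase with $k$, and
\begin{equation}\label{scales}
\omega\lesssim n^{-\epsilon/2},\qquad \sigma=\frac{\ell\omega^3}\nu\le\omega^3,\qquad \frac1\ell=n\sigma^2\le\omega\Lambda,\qquad \sum_{k<n}\sigma_k^2\lesssim\log n .
\end{equation}
For $1\le b\le3$, the bound $h\lesssim\mu^3$ gives $\nu^b/\ell\lesssim\mu^b/h+1\lesssim\mu^b/h$. Hence $\ell\omega^2\sigma$, $\ell\omega^3$ and $\nu\omega$ are, up to constants, largest at $k=n$.

Stop the flow as soon as a sample is atypical or one of the following fails:
\begin{equation}\label{hyp}
\D_k\succ0,\quad |t_1-m_1|\le\frac12,\quad \Big|\frac1{t_2}-\ell\Big|\le\frac\ell2,\quad \frac{t_3}{t_2^3}\le2\nu,\quad (\K_k)_{ii}\le2(\K_0)_{ii}.
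\end{equation}
These hold at $k=0$. They imply that $a_k=1/\{1-s(t_1-m_1)\}\asymp1$, that $t_2\asymp1/\ell$, and that
\begin{equation}\label{pow}
\|\K_k\|\lesssim\Lambda,\qquad \tr\K_k^j\lesssim\Lambda^j\ \ (j\ge3),\qquad t_j\lesssim t_2\Lambda^{j-2}\lesssim\omega\Lambda^{j-1}\ \ (j\ge2).
\end{equation}

\emph{Step 2: error terms.} Condition on the first $k$ samples and let $\bx=\bx_{k+1}$. Write $X=\cE(w)$ if
\[
X\prec w\sigma\ \text{ for typical }\bx,\qquad \EE[X;\ \bx\text{ typical}]\prec w\sigma^2 .
\]
Thus $Q(\A)=\cE(\|\A\|_F/(n\sigma))$, and anything of size $O_\prec(w\sigma^2)$ is $\cE(w)$. For $x,x'$ determined by the past, it follows that
\[
\{x+\cE(w)\}\{x'+\cE(w')\}=xx'+\cE(|x|w'+|x'|w+ww'),
\]
and that $\{1+\cE(w)\}^{-1}=1+\cE(w)$ if $w\lesssim1$. Suppose that $X_j=\cE(w_j)$ at each step $j$, with $w_j$ deterministic, and set $X_j=0$ if the new sample is atypical or the flow has stopped. Azuma's inequality and the last bound in \eqref{scales} show that w.o.p.
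\begin{equation}\label{azuma}
\sum_{j<k}X_j\prec\max_{j<k}w_j\qquad\text{for all }k .
\end{equation}

\emph{Step 3: one sample.} Write $\K=\K_k$ and $a=a_k$, and mark time $k+1$ by a plus sign. By \eqref{shift} and \eqref{sm},
\[
\K^+=\tilde\K+s\theta\,\tilde\K\bx\bx^T\tilde\K,\qquad \tilde\K=\K(1+sa\K/n)^{-1},\qquad \theta=\frac1{c-sq_1},
\]
where $q_j=\bx^T\tilde\K^j\bx$. Note that $\|\K\|/n\lesssim\omega\sigma$. We have $q_j=t_j+Q(\tilde\K^j)+O(t_{j+1}/n)$, with $\|\tilde\K\|_F\lesssim n\sigma$ and $\|\tilde\K^j\|_F\lesssim\Lambda^j$ for $j\ge2$. By \eqref{pow} and Step 2,
\begin{equation}\label{forms}
\theta=a+\cE(1),\qquad \theta q_j=at_j+\cE(\omega\Lambda^{j-1})\quad(j=2,3,4).
\end{equation}
In particular $\theta>0$, so $\D_{k+1}\succ0$ for typical $\bx$. Next,
\begin{align*}
\tr\tilde\K^j&=\tr\K^j-jsa\,t_{j+1}+O(\Lambda^j\omega^2\sigma^2),\\
\tr\K^+&=\tr\tilde\K+s\theta q_2,\\
\tr(\K^+)^2&=\tr\tilde\K^2+2s\theta q_3+(\theta q_2)^2,\\
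\tr(\K^+)^3&=\tr\tilde\K^3+3s\theta q_4+3(\theta q_2)(\theta q_3)+s(\theta q_2)^3 .
\end{align*}
By \eqref{forms}, the terms $js\theta q_{j+1}$ and $-jsa\,t_{j+1}$ cancel up to $\cE(\omega\Lambda^j)$. The errors in the products are no larger. Dividing by $n$, we get
\begin{align*}
t_1^+-t_1&=\cE(\omega^2\sigma),\\
t_2^+-t_2&=a^2t_2^2/n+\cE(\omega^3/\ell),\\
t_3^+-t_3&=(3a^2t_2t_3+sa^3t_2^3)/n+\cE(\nu\omega/\ell^3).
\end{align*}
Since $t_2/n\asymp\sigma^2\le\omega^3$, the second line gives $(t_2/t_2^+)^j=1-ja^2t_2/n+\cE(\omega^3)$ for $j=1,3$. Therefore
\[
\frac1{t_2^+}-\frac1{t_2}=-\frac{a^2}n+\cE(\ell\omega^3),\qquad \frac{t_3^+}{(t_2^+)^3}-\frac{t_3}{t_2^3}=\frac{sa^3}n+\cE(\nu\omega).
\]
The same cancellation occurs on the diagonal. The square $(\tilde\K\bx)_i^2$ is a quadratic form whose matrix has trace and Frobenius norm $(\tilde\K^2)_{ii}\lesssim\Lambda\K_{ii}$. So
\[
\theta(\tilde\K\bx)_i^2=\frac an(\K^2)_{ii}+\cE(\omega\K_{ii}),\qquad \tilde\K_{ii}=\K_{ii}-\frac{sa}n(\K^2)_{ii}+O(\omega^2\sigma^2\K_{ii}),
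\]
and $\K^+_{ii}-\K_{ii}=\cE(\omega(\K_0)_{ii})$.

\emph{Step 4: summation.} Apply \eqref{azuma} up to and including the first time at which \eqref{hyp} fails, if there is one. First, $t_1-m_1\prec\omega^2\sigma$. Hence
\begin{equation}\label{drift}
\frac1n\sum_{j<k}|a_j-1|\prec\sum_{j<k}\sigma_j^2\cdot\ell_j\omega_j^2\sigma_j\prec h\omega_n^2\sigma_n .
\end{equation}
Using this to replace $a$ by $1$ in the two drifts, we obtain
\[
\frac1{t_2}-\ell\prec h\omega_n^3,\qquad \frac{t_3}{t_2^3}\le\mu+1-\frac kn+O_\prec(\mu\omega_n),\qquad (\K_k)_{ii}=\{1+O_\prec(\omega_n)\}(\K_0)_{ii}.
\]
As $\omega_n\lesssim n^{-\epsilon/2}$, these bounds imply \eqref{hyp}. So w.o.p.\ the flow never stops.

\emph{Step 5: the end of the flow.} Let $n-2\le k\le n$, and let $\bH$ be formed from the first $k$ samples. Then $E-\bH=\D_k+scy_k\Sg$, and $y_k\prec h\omega_n^2\sigma_n+1/n$ by \eqref{drift}. Thus $y_k\|\K_k\|\prec\omega_n^3$. By \eqref{shift}, $E-\bH\succ0$, and $\K$ lies between $\{1-o(1)\}\K_k$ and $\{1+o(1)\}\K_k$. Finally,
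\[
|\tr\K/n-m_1|\lesssim|t_1-m_1|+|y_k|t_2\prec\omega_n^2\sigma_n\le\omega_n^5h/\mu .
\]
The samples may be revealed in any order, so any one or two of them can be left out.
\end{proof}

\section{Locating the extreme eigenvalue}

\begin{lemma}\label{isreg}
Let Assumption \ref{a2} hold. If $\gamma>1$, the upper edge is regular. If Assumption \ref{a3} and \eqref{reg} hold for the sign $s$, the edge $s$ is regular.
\end{lemma}

\begin{proof}
On the upper branch, \eqref{mp} gives
\begin{equation}\label{elow}
1>1-\frac1c\ge\frac{\tr\Sg}{n(E+\|\R\|)} .
\end{equation}
If $\gamma>1$, this forces $e_+\gtrsim\phi$. Since $1\le c\lesssim\sqrt\phi$, we get $\|\G_0\|\lesssim1/\phi$ and $\|\K_0\|\lesssim\phi^{-1/2}$ up to and including the edge.

Under \eqref{reg}, put $x_i=se_s-r_i$. Then $|x_i-c_*d_i|\ge\tau|x_i|>0$, so $\G_0$ stays finite at the edge. Thus \eqref{mp} passes to the limit and $c_*>0$. The eigenvalues of $\K_0$ there are $c_*d_i/|x_i-c_*d_i|\le1+1/\tau$.
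\end{proof}

From now on the edge $s$ is regular. Let $\kappa$ be the value of $m_3+s$ at the edge, and put
\[
\mu=\max(\kappa,n^{-3\epsilon}),\qquad h=n^\epsilon(\mu^2/n)^{1/3},\qquad \zeta=n^{-1/3+2\epsilon}.
\]
Then $\mu\lesssim1$, $h=o(\mu^3)$, $h/\mu\le\zeta$ and $1/(nh)\le\zeta^2$. If $s=+$, then $\mu=\kappa\ge1$. For $j=1,2$, let $(E_j,c_j)$ be the first point of the branch, counted from the edge, at which $1/m_2-1=jh$. Put $\Delta=E_2-E_1$.

\begin{lemma}\label{two}
At both points, $\|\K_0\|\le C_0$ and $m_3/m_2^3+s\le C\mu$. Moreover $E_2-e_s\lesssim\sqrt\phi\,h^2$. If $\mu=\kappa$, then also $|c_2/c_1-1|\lesssim h/\mu$ and $\Delta\lesssim c_2h^2/\mu$.
\end{lemma}

\begin{proof}
The bound $\|\K_0\|\le C_0$ is equivalent to $(s+1/C_0)c\Sg\preceq E-s\R$. It persists along the branch, because $(s+1/C_0)c$ does not increase with $E$.

Parametrize the branch by $x=-s\log(c/c_*)\ge0$, and let a prime denote $d/dx$. Put $v=1-m_2$ and $\bm J=c\Sh\G_0^2\Sh$. By \eqref{dc} and $\K_0^2\preceq c\|\Sg\|\bm J$, we have $E'=nv/\tr\bm J\lesssim cv/m_2$. Also $\K_0'=-s\K_0-\K_0^2-E'\bm J$, so
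\begin{equation}\label{ode}
m_j'=-j\{sm_j+m_{j+1}+v\tr(\bm J\K_0^{j-1})/\tr\bm J\}.
\end{equation}
In particular $m_2'$ and $m_3'$ are bounded, and $v'\ge2(m_3+sm_2)$.

If $s=+$, then $m_3$ decreases. If $s=-$, the positivity of $\K_0^j(\K_0-1)^2$ gives
\begin{equation}\label{convex}
m_4-m_3\ge m_3-m_2\ge m_2-m_1=c-v .
\end{equation}
In that case $\kappa\ge c_*>0$, and by \eqref{ode} $m_3$ decreases whenever it exceeds $1$. For either sign, $m_3+s\le\kappa$ along the branch. Since $v\le2h$ up to $E_2$, we get $m_3/m_2^3+s\le\kappa+O(h)\le C\mu$ there.

Suppose that $\mu=\kappa$. Then $v\ge2\mu x-Cx^2$, and $h=o(\mu^2)$ forces $x\le2h/\mu$ up to $E_2$. This bounds $c_2/c_1$ and gives $E_2-e_s\lesssim c_2h^2/\mu$. Here $c_2/\mu\lesssim\sqrt\phi$, because $\mu\ge1$ if $s=+$ and $\mu\ge c_*\asymp c_2$ if $s=-$.

Suppose that $\mu>\kappa$, so that $s=-$ and $c'=c$. By \eqref{convex}, $(c^2v)'\ge2c^3$. Integrating gives $v\ge\frac23(c^3-c_*^3)/c^2\ge\frac23(c-c_*)$. Hence $E_2-e_s\lesssim h\int c\,dx=h(c_2-c_*)\lesssim h^2$.
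\end{proof}

Proposition \ref{hold} therefore applies to both barriers. It shows that no eigenvalue lies above $E_1$. Comparing the two barriers shows that one lies close by.

\begin{lemma}\label{window}
The following holds w.o.p., also with one or two samples deleted. We have
\begin{equation}\label{loc}
\Delta\le E_2-\lambda_1(\bH)\le4\Delta .
\end{equation}
If $\mu=\kappa$, then $\G=(E_2-\bH)^{-1}$ and $\K=c_2\Sh\G\Sh$ satisfy
\begin{equation}\label{good}
\begin{gathered}
c_2-s\tr\K/n=1+o(1),\qquad \|\K\|_F\lesssim n\zeta,\qquad c_2\tr(\Sg\G^2)\lesssim n\zeta\|\G\|,\\
\max_i\K_{ii}\lesssim1,\qquad \sum_i\K_{ii}^2\lesssim n .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\G_j=(E_j-\bH)^{-1}$. Proposition \ref{hold} gives $\|\Sh\G_j\Sh\|_F^2=\{1+o(1)\}n/(jhc_j^2)$. We have $c_2/c_1\ge1-o(1)$, by monotonicity if $s=-$ and by Lemma \ref{two} if $s=+$. Since $\G_1\preceq(1+\Delta\|\G_1\|)\G_2$, it follows that $(1+\Delta\|\G_1\|)^2\ge2-o(1)$. So $\Delta\|\G_1\|\ge1/3$, which proves \eqref{loc}.

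Next, $\tr(\Sg\G_j)/n=s(1-1/c_j)+o(h/(\mu c_j))$ and $\Delta\G_2^2\preceq\G_1-\G_2$. If $\mu=\kappa$, this gives
\[
\Delta c_2\tr(\Sg\G^2)/n\le|c_2/c_1-1|+o(h/\mu)\lesssim\zeta .
\]
As $1/\Delta\le4\|\G\|$, the third bound in \eqref{good} follows. The others are immediate from Proposition \ref{hold}, since $\|\K_0\|\le C_0$ and $\|\K_0\|_F^2\le n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:lind}

For a positive integer $N\le n^{1/15}$, define the smooth maximum
\[
\Psi=\log\tr(E_2-\bH)^{-N},
\]
with $\Psi=+\infty$ if $\lambda_1(\bH)\ge E_2$. For $t<E_2$ and $y=-N\log(E_2-t)$,
\begin{equation}\label{sand}
\{\Psi\le y\}\subset\{\lambda_1(\bH)\le t\}\subset\{\Psi\le y+\log p\}.
\end{equation}

\begin{prop}\label{lind}
Let $\cS$ be a set of regular edges, each with $\mu=\kappa$. Let $\chi$ be a function that is bounded together with its first four derivatives and has a limit at $+\infty$. Uniformly in $y_s\in\mathbb R$, the variable $F=\prod_{s\in\cS}\chi(\Psi_s-y_s)$ satisfies
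\[
\EE F-\EE^{\mathrm{Gau}}F\prec n(N\zeta)^4=N^4n^{-1/3+8\epsilon}.
\]
\end{prop}

\begin{proof}
Replace the samples by Gaussian ones, one at a time. Every hybrid satisfies Assumption \ref{a1}. Condition on all samples but $\bx=\bx_i$, and let $\G$, $\K$, $\Psi^{(i)}$ and $F^{(i)}$ be formed without it. We may assume \eqref{loc} and \eqref{good}.

\emph{Expansion.} Put $g=(\tr\G^N)^{1/N}\ge\|\G\|$ and, for $0\le l<N$,
\[
\A_l=c_2\Sh\G^{l+2}\Sh/g^{l+1},\qquad b_l=\bx^T\A_l\bx .
\]
By \eqref{good}, $\bm0\preceq\A_l\preceq\K$ and $\tr\A_l\lesssim n\zeta$. So $b_l\prec\zeta$ and $Q(\K)\prec\zeta$ for typical $\bx$. Put $a=1/(c_2-s\tr\K/n)=1+o(1)$. Expanding the $N$th power of the first formula in \eqref{sm} gives
\begin{equation}\label{exp}
e^{\Psi-\Psi^{(i)}}=1+\sum_{j=1}^N(s\theta)^jS_j,\qquad \theta=\frac a{1-saQ(\K)} .
\end{equation}
Here $S_j$ is a sum of $\binom Nj$ products $b_{l_1}\cdots b_{l_j}$, and $S_1=Nb_{N-1}$. By Taylor's formula,
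\[
F-F^{(i)}=P+O_\prec((N\zeta)^4),
\]
where $P$ is a cubic polynomial in the variables $Q(\K)$ and $b_l$ of the edges in $\cS$. Its coefficients do not depend on $\bx$ and have absolute sum $O(N^3)$. Each of its monomials contains some $b_l$.

\emph{Moments.} We claim that the mean of each monomial changes by $O(\zeta/n)$ when $\bx$ is made Gaussian. Let $\A,\bm B,\bm C$ be among the matrices $\K$ and $\A_l$. By \eqref{good}, each has bounded entries, Frobenius norm $O(n\zeta)$, and squared diagonal entries summing to $O(n)$. Substitute $b_l=\tr\A_l/n+Q(\A_l)$, where the constant is $O(\zeta)$.

The mean of $Q(\A)$ is zero. The mean of $Q(\A)Q(\bm B)$ differs from its Gaussian value by
\[
n^{-2}\sum_j(\EE Z_{ij}^4-3)A_{jj}B_{jj}.
\]
This is $O(1/n)$ in general, and $O(\zeta/n)$ if one of the matrices is an $\A_l$. For $Q(\A)Q(\bm B)Q(\bm C)$, use the moment--cumulant formula. The non-Gaussian terms come from partitions of the six factors $Z_{ij}$ into blocks of sizes $6$, $4+2$ or $3+3$. Up to permuting the matrices, they are bounded by $Cn^{-3}$ times
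\[
\sum_jA_{jj}B_{jj}C_{jj},\quad \sum_{j,k}A_{jj}|B_{jk}C_{jk}|,\quad \sum_{j,k}|A_{jk}B_{jk}C_{jk}|,\quad \sum_{j,k}A_{jj}|B_{jk}|C_{kk}.
\]
By Cauchy--Schwarz these sums are $O(n)$, $O(n^2\zeta^2)$, $O(n^2\zeta^2)$ and $O(n^2\zeta)$. The claim follows, because each monomial contains some $b_l$.

One replacement thus costs $O_\prec(N^3\zeta/n+(N\zeta)^4)=O_\prec((N\zeta)^4)$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last sentence of the theorem is Lemma \ref{isreg}. Put $\eta=\sqrt\phi\,n^{-2/3-\epsilon}$ and $\lambda=\lambda_1(\bH)$. We must show that
\begin{equation}\label{goal}
\PP(\lambda\le t)\le\PG(\lambda\le t+\eta)+n^{-1/3+25\epsilon}
\end{equation}
for all $t$, and the same with the two laws exchanged. The argument is symmetric in the two laws.

If $\mu>\kappa$, then $h=n^{-1/3-\epsilon}$ and $\Delta=o(\eta)$ by Lemma \ref{two}. Under both laws $\lambda\in[E_2-4\Delta,E_2]$ w.o.p., which gives \eqref{goal}.

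Let $\mu=\kappa$. By \eqref{loc} we may assume $t<E_2$. Take $N=\lceil n^{4\epsilon}\rceil$ and a decreasing $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By \eqref{sand} and Proposition \ref{lind},
\[
\PP(\lambda\le t)\le\PG(\Psi\le y+\log p+1)+O_\prec(n^{-1/3+24\epsilon}).
\]
The event on the right implies $E_2-t\le e^{(1+\log p)/N}(E_2-\lambda)$. Together with \eqref{loc}, it gives
\[
\lambda-t\le C\Delta\log n/N\lesssim\sqrt\phi\,n^{-2/3-2\epsilon}\log n=o(\eta).
\]
This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{boot}}

\emph{Step 1: the edges that matter.} If $\gamma>1$, put $\cS=\{+\}$. If $\gamma=1$, put $\cS=\{s:e_s>e_{-s}-\tau\}$. We may take $\tau$ small, since decreasing it preserves Assumption 4$'$. The edges in $\cS$ are regular by Lemma \ref{isreg}, and Lemmas \ref{two} and \ref{window} give $\lambda_1(s\M)=e_s+o(\sqrt\phi)$ w.o.p.\ for $s\in\cS$. We claim that
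\begin{equation}\label{max}
T=\max_{s\in\cS}\lambda_1(s\M)\qquad\text{w.o.p.}
\end{equation}

For $\gamma>1$ this follows from $\lambda_1(-\M)\le\|\Sg_0\|$ and $e_+\gtrsim\phi$. Let $\gamma=1$ and $s\notin\cS$. Then $e_s<e_{-s}\le C$, because $m_2=1$ at the edge $-s$. Since $c$ is bounded, there is $E\in[e_s+\tau/4,e_s+\tau/2]$ with $|dc/dE|\lesssim1$. There $\tau/4\preceq\G_0^{-1}\preceq C$, because $-sc$ increases. So $c\asymp1$ by \eqref{mp}, and $m_2\asymp1$, $m_3\lesssim1$ by Assumption \ref{a2}. By \eqref{dc}, $1-m_2\gtrsim1$. Proposition \ref{hold} with $h\asymp\mu\asymp1$ gives $\lambda_1(s\M)<E\le e_{-s}-\tau/2$ w.o.p., proving \eqref{max}.

\medskip\noindent
\emph{Step 2: the top eigenvectors carry variance.} Fix $s\in\cS$. In Steps 2 and 3 the data are Gaussian. We claim that $\mu=\kappa\asymp1$ and that w.o.p., with one sample deleted,
\begin{equation}\label{vec}
\bu^T\Sg\bu\gtrsim1\quad\text{for each unit eigenvector $\bu$ of $\bH$ with eigenvalue at least }E_2-8\Delta .
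\end{equation}

If $s=-$, Assumption 4$'$ and \eqref{mp} give $\kappa\ge c_*\gtrsim1$. Moreover
\[
o(1)=8\Delta\ge\bu^T(E_2-\bH)\bu\ge\bu^T(e_-+\R)\bu\ge\tau-c_*\bu^T\Sg\bu .
\]

If $s=+$, then $\kappa\ge1$, and we first check that $e_+\gtrsim\phi$. Only the case $\gamma=1$, $e_+\le1$ is new. Write $c_\pm$ for the two values of $c_*$. Adding $e_+\succeq\R+c_+\Sg$ and $e_-\succeq-\R-c_-\Sg$, and using $c_-\le1$, gives $e_++e_-\ge(c_+-1)\|\Sg\|$. By \eqref{elow} this exceeds a positive constant independent of $\tau$. So $2e_+>e_++e_--\tau\gtrsim1$. Now $\R\preceq0$ gives
\[
\phi\lesssim E_2-8\Delta\le\bu^T\bH\bu\le n^{-1}\|\bm Z\|^2\,\bu^T\Sg\bu ,
\]
where $\bm Z=(Z_{ij})$. The bound $\PG(\|\bm Z\|>\sqrt n+\sqrt p+x)\le e^{-x^2/2}$ \citep[Theorem II.13]{DS} yields \eqref{vec}.

\medskip\noindent
\emph{Step 3: anti-concentration.} Take $N=\lfloor n^{1/15}\rfloor$. We show that
\begin{equation}\label{anti}
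\sup_y\PG(|\Psi-y|\le1)\prec n^{12\epsilon}/N .
\end{equation}
Superscripts indicate deleted samples, and $Q_i$ is the form $Q$ in $\bx_i$. Let $V_i=Q_i(\K^{(i)})$ if \eqref{loc} and \eqref{good} hold without sample $i$, and $V_i=0$ otherwise. We bound the correlation of $\sum_iV_i$ with $F=\tanh(\Psi-y)$ from above and below.

The upper bound is the second-moment case of fluctuation averaging \citep[cf.][]{EYY}. For $k\ne i$, define $V_{ik}$ like $V_i$ but from $\K^{(ik)}$. By \eqref{sm} and \eqref{good}, $\|\K^{(i)}-\K^{(ik)}\|_F\prec n\zeta^2$, so $V_i-V_{ik}\prec\zeta^2$, w.o.p.\ and in mean square. Both $V_i$ and $V_{ik}$ are centered in sample $i$, and $V_{ik}$ does not depend on sample $k$. Hence
\[
\EE V_iV_k=\EE(V_i-V_{ik})(V_k-V_{ki})\prec\zeta^4 .
\]
As $\EE V_i^2\lesssim\zeta^2$ and $|F|\le1$, we obtain $\sum_i\EE FV_i\prec n\zeta^2$.

For the lower bound, use the notation of Section \ref{sec:lind}. By \eqref{exp},
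\[
F-F^{(i)}=saN\tanh'(\Psi^{(i)}-y)\,b_{N-1}+O_\prec(N^2\zeta^2).
\]
The Gaussian mean of $b_{N-1}Q(\K)$ is $2\tr(\K\A_{N-1})/n^2\ge0$. If $\G$ has eigenvalues $g_j$ and unit eigenvectors $\bu_j$, then
\[
\tr(\K\A_{N-1})\ge c_2^2\,\frac{\sum_jg_j^{N+2}(\bu_j^T\Sg\bu_j)^2}{\sum_jg_j^N}\gtrsim\frac{c_2^2}{\Delta^2}\gtrsim\zeta^{-4}\qquad\text{w.o.p.}
\]
Indeed, the indices with $g_j<\|\G\|/2$ make up a fraction at most $p2^{-N}$ of the denominator, and \eqref{loc} and \eqref{vec} apply to the rest. The last inequality is from Lemma \ref{two}. Since $\EE F^{(i)}V_i=0$, and $|\Psi-\Psi^{(i)}|\le1$ w.o.p., summing over $i$ gives
\[
\frac N{n\zeta^4}\,\PG(|\Psi-y|\le1)\prec n\zeta^2+nN^2\zeta^3\lesssim n\zeta^2 .
\]
This is \eqref{anti}, because $n^2\zeta^6=n^{12\epsilon}$.

\medskip\noindent
\emph{Step 4: conclusion.} Fix $t$. By \eqref{loc}, edges with $E_2\le t$ can be dropped from the event $\{T\le t\}$. By \eqref{max} and \eqref{sand}, its indicator then lies w.o.p.\ between two functions of the type in Proposition \ref{lind}. They differ only if some $\Psi_s$ falls in an interval of length $2+\log p$. By \eqref{anti},
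\[
\rho_n\prec N^4n^{-1/3+8\epsilon}+n^{12\epsilon}/N\lesssim n^{-1/15+12\epsilon}.
\]
The same intervals show that $\PG(T=t)$ obeys this bound too. Taking $\epsilon$ small proves the first assertion.

By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Mas}, with probability at least $1-2e^{-2x^2}$ the empirical distribution function of the draws is uniformly within $xB^{-1/2}$ of the true one. On that event, for every $\alpha$,
\[
\PG\{T>\hat q(\alpha)\}\le\alpha+xB^{-1/2},\qquad \PG\{T\ge\hat q(\alpha)\}\ge\alpha-xB^{-1/2}.
\]
The bounds on $\rho_n$ and on the atoms give the second assertion. \qed

\end{document}
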